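\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\pf}{\noindent\textsl{Proof:}\ }
\newcommand{\qed}{\quad\vrule height6pt width4pt depth0pt\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\e}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\td}{\tilde\delta}

\begin{document}

\title{Holomorphic Potentials and Well-Posed Evolution Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Kaiser showed that when the Newtonian potential is continued to complex time, its source becomes the propagator of the wave equation. We prove that this phenomenon \textsl{characterizes well-posedness}. Let $A(z)$ be any holomorphic family of closed operators with a fixed dense domain in a Banach space. The Cauchy problem for $\pl_t+iA(it)$ is well posed in both time directions if and only if $\pl_s+A(s+it)$ is elliptic and its fundamental solutions continue along both sides of the time axis with bounded regularized sources. These sources then converge strongly to the propagator, for all data and all times. For elliptic operators, continuation with polynomial growth, or with no growth condition, is equivalent to the existence of causal fundamental solutions that are distributions, or hyperfunctions, in time. For elliptic systems of any order with principal coefficients only uniformly continuous in space, continuation with the scale-invariant bound at the pole is equivalent to reality of the characteristic roots.
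\end{abstract}

\section{Motivation and Preliminaries}\label{S:intro}

Substituting $it$ for a Euclidean coordinate turns Laplace's equation into the wave equation. As a way of producing waves this looks very limited, since harmonic functions are analytic and most waves are not. Kaiser \cite{K00} avoided the difficulty by continuing the Newtonian potential instead of the data. The continued potential has an extended source $\td$, and by \cite[Theorem 5]{K00} convolution with $\td$ solves the Cauchy problem for the wave equation with nonanalytic data. The proof computes $\td$ explicitly and compares it with the formula of spherical means, so it is tied to empty flat space. It does not say whether the effect survives in a changing medium, for equations of higher order, or in the presence of reflections, a problem raised at the end of \cite{K00}. Nor does it give a converse.

We answer these questions in the following setting. Let $X$ be a complex Banach space with norm $\|\cdot\|$, and let $Y$ be a Banach space embedded densely and continuously in $X$. Let $I\subset\R$ be an open interval, possibly all of $\R$, and write $z=s+it$. Our only standing assumption is:

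\smallskip\noindent
\textsl{$A(z)\in\cL(Y,X)$ is holomorphic near $iI$, and each $A(it)$ is closed as an operator in $X$ with domain $Y$.}
\smallskip

\noindent By the open mapping theorem and continuity,
\begin{equation}\label{graph}
\|f\|_Y\le C\,(\|f\|+\|A(z)f\|)
\end{equation}
uniformly near each compact part of $iI$. The roles of the Laplacian and the wave operator are played by
\[
L=\pl_z+A(z),\qquad P=\pl_t+iA(it),\qquad\text{so that}\quad P[u(it)]=i(Lu)(it).
\]
The space variables and boundary conditions are contained in $A$, and no analyticity in space is involved.

The Cauchy problem is \textsl{well posed} if for all $\tau\in I$ and $f\in Y$ there is a unique $v\in C(I;Y)\cap C^1(I;X)$ with $Pv=0$ and $v(\tau)=f$, and if
\begin{equation}\label{energy}
\|v(t)\|\le C_J\|v(\tau)\|,\qquad t,\tau\in J.
\end{equation}
Here and below, $J$ denotes an arbitrary compact subinterval of $I$. The maps $v(\tau)\mapsto v(t)$ then extend to the \textsl{propagator} $U(t,\tau)\in\cL(X)$. The identity
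$U(t,r')f-U(t,r)f=U(t,r')(f-U(r',r)f)$
shows that $U(t,r)$ is strongly continuous in $r$ and that $\pl_rU(t,r)f=iU(t,r)A(ir)f$ for $f\in Y$. This gives Duhamel's formula
\begin{equation}\label{duhamel}
w(t)=U(t,\tau)w(\tau)+\int_\tau^tU(t,r)Pw(r)\,dr,\qquad w\in C(J;Y)\cap C^1(J;X).
\end{equation}

In Section \ref{S:ell} we construct the \textsl{potentials} (fundamental solutions) of $L$ on horizontal lines. In Section \ref{S:hol} we show that if almost all of them continue into arbitrarily wide sectors at their poles, then all of them continue along both sides of the whole time axis.

In Section \ref{S:source} we prove that this happens exactly when $P$ has retarded and advanced fundamental solutions, and that the source of the continued potential is their difference (Theorem \ref{T:causal}). Section \ref{S:spec} gives a spectral test for continuation (Theorem \ref{T:spec}).

Section \ref{S:prop} contains the main result, Theorem \ref{T:main}: \textsl{the Cauchy problem is well posed if and only if $L$ is elliptic and its potentials continue with bounded regularized sources, and these sources then converge to $U(t,\tau)$.} In Section \ref{S:pde} we apply the theory to systems of any order and to the Dirac and Maxwell equations, and we recover Kaiser's formula.

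The closest work on variable coefficients concerns Wick rotation near a Cauchy surface. G\'erard and Wrochna \cite{GW19}, Schapira \cite{S17} and Wrochna \cite{W20} treat hyperbolic equations whose coefficients are analytic in all variables. In particular, \cite{W20} continues the Euclidean Green's function of a Klein--Gordon operator for short times, and the difference of its boundary values gives the causal propagator. G\'erard, Murro and Wrochna \cite{GMW} allow smooth coefficients that are analytic only in time, and compare elliptic and hyperbolic projections of Cauchy data modulo smoothing operators. These papers also address wave front sets or positivity, which we do not. For constant $A$, the models for our results are the theory of boundary values of holomorphic semigroups \cite{BL93,EK96,AEH97} and \=Ouchi's hyperfunction solutions \cite{O71}. As far as we know, the equivalences are new for time-dependent $A$. Other borrowed ideas are credited where they are used.

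\section{Elliptic Operators and Their Potentials}\label{S:ell}

Call $(\zeta,\omega)$, with $|\omega|=1$, an \textsl{elliptic pair} if for all real $\sigma$ of large modulus the operator $i\sigma+\omega A(\zeta):Y\to X$ is invertible and
\begin{equation}\label{ell}
|\sigma|\,\|f\|+\|f\|_Y\le C\,\|(i\sigma+\omega A(\zeta))f\|.
\end{equation}
The bound on the first term follows from the bound on the second. By a Neumann series, the elliptic pairs form an open set, with uniform constants on its compact subsets. We call $L$ \textsl{elliptic} if $(it,1)$ is an elliptic pair for every $t\in I$.

On a segment of direction $\omega$, $\pl_z$ means $\omega^{-1}$ times the derivative in arc length. Solutions of $Lu=g$ take values in $Y$, and $g$ takes values in $X$. Propositions \ref{P:local} and \ref{P:prop} also hold, with the same proofs, for $u$ with values in $\cL(X,Y)$ and $g$ with values in $\cL(X)$. We write $\D(\zeta,r)$ for an open disk.

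The first proposition is a scale-invariant form of the analyticity theorems of Agmon--Nirenberg \cite{AN63} and Tanabe \cite{T65}. We prove it by deforming the variable, in the manner of Angenent \cite{A90}.

\begin{prop}\label{P:local}
For each compact set of elliptic pairs $(\zeta,\omega)$ there are $r_0,C>0$ and $0<\kappa<1$ with the following properties. Let $r\le r_0$, let $\Sigma=\zeta+\omega(-r,r)$, and let $g$ be bounded and holomorphic in $\D(\zeta,r)$.
\begin{itemize}
\item[\rm(a)] Every distribution solution of $Lu=g$ on $\Sigma$ is smooth and extends holomorphically to $\D(\zeta,\kappa r)$. If $g=0$, the extension satisfies $\|u\|_Y\le C\sup_\Sigma\|u\|_Y$.
\item[\rm(b)] There is a holomorphic solution in $\D(\zeta,\kappa r)$ with $\|u\|+r\|u\|_Y\le Cr\sup\|g\|$.
\end{itemize}
\end{prop}

\pf Put $z=\zeta+r\omega y$ and regard $u,g$ as functions of $y$. We use antiperiodic Fourier series $u=\sum u_\sigma e^{i\sigma y}$, $\sigma\in\pi(\mathbb Z+\frac12)$, and the Banach spaces with norms
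\[
\|u\|_{W^m}=\sup_\sigma|\sigma|^m\|u_\sigma\|,\qquad
\|u\|_{V^m}=\sup_\sigma|\sigma|^m\bigl(|\sigma|\,\|u_\sigma\|+r\|u_\sigma\|_Y\bigr),\qquad m\in\mathbb Z.
\]
Then $\|u\|_{W^{m+1}}\le\|u\|_{V^m}$ and $\sup_y(\|u\|+r\|u\|_Y)\le C\|u\|_{V^2}$. Smooth scalar functions of period 2 multiply these spaces boundedly. For a smooth $B(y)\in\cL(Y,X)$ of period 2, convolution of the coefficients gives
\begin{equation}\label{mult}
\|rBu\|_{W^m}\le C_m\|B\|_{C^{|m|+2}}\|u\|_{V^m}.
\end{equation}
By \eqref{ell} with $\sigma/r$ in place of $\sigma$, the operator $\pl_y+r\omega A(\zeta):V^m\to W^m$ has a uniformly bounded inverse for small $r$.

Fix real test functions $\eta$ on $(-1,1)$ and $\psi$ on $(-\frac18,\frac18)$, with $0\le\eta\le1$, $\eta=1$ on $[-\frac34,\frac34]$ and $\psi(0)=1$. For complex $w$ let
\[
T_w=\pl_y+r\omega(1+w\psi')\,A\bigl(\zeta+r\omega(y\eta+w\psi)\bigr).
\]
This differs from the preceding operator by a term $rB$, where $B$ vanishes near $y=\pm1$ and each of its $C^j$ norms is $O(r+|w|)$. Given a finite range of $m$, \eqref{mult} therefore makes $T_w:V^m\to W^m$ invertible for small $r$ and $|w|$. The inverses are uniformly bounded, agree for different $m$, and are holomorphic in $w$ and $\zeta$.

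Suppose $Lu=g$ for $|y|<\frac34$. For any cutoff $\chi$ supported there,
\begin{equation}\label{boot}
T_0(\chi u)=\chi'u+r\omega\chi g.
\end{equation}
Thus if $u$ is locally in $V^m$, it is locally in $V^{m+1}$, as long as $m$ and $m+1$ are in the permitted range. A distribution has locally finite order. Repeating the argument near any point of $\Sigma$, with $r$ as small as needed, shows that $u$ is smooth.

Now fix $r_0$ and $\kappa$ for the range $0\le m\le2$, and put $M=\sup_{|y|\le1/2}\|u\|+r\sup\|g\|$. Take $\chi$ supported in $|y|<\frac12$ and equal to 1 for $|y|\le\frac14$. Using \eqref{boot} with $m=0$ and $m=1$ for two larger cutoffs gives $\|\chi'u\|_{W^2}\le CM$. For real $|w|<\kappa$, with $\kappa$ small, $u_w(y)=u(y+w\psi(y))$ satisfies
\[
T_w(\chi u_w)=\chi'u+r\omega\chi\,(1+w\psi')\,g(y+w\psi).
\]
The right side is holomorphic for complex $|w|<\kappa$, with $W^2$ norm at most $CM$ by Cauchy's estimates. Inverting $T_w$ and evaluating at $y=0$ extends $u(w)$ holomorphically, with
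\begin{equation}\label{ext}
\|u(w)\|+r\|u(w)\|_Y\le CM.
\end{equation}
To get the bound in (a), apply \eqref{ext} to $u-f$, where $f$ is the value of $u$ at the center. It solves the equation with right side $-A(z)f$, and $\|u-f\|\le Cr\sup_\Sigma\|u\|_Y$ on $\Sigma$. For (b), apply \eqref{ext} to $u=T_0^{-1}(r\omega\eta g)$. \qed

A \textsl{potential with pole} $\zeta$ is an $\cL(X,Y)$-valued distribution $\phi$ on a horizontal segment about $\zeta$ such that
\[
L\phi=\delta_\zeta\,\Id .
\]
If $(\zeta,1)$ is an elliptic pair, two such potentials differ by a solution that is holomorphic near $\zeta$. Define the double sector
\[
\cS(\theta,\rho)=\{w:\ 0<|w|<\rho,\ \ |\arg w|<\theta\ \text{ or }\ |\arg(-w)|<\theta\}.
\]

\begin{prop}\label{P:pot}
Let $(\zeta_0,1)$ be an elliptic pair. There are a disk $D$ centered at $\zeta_0$, numbers $\ell>0$ and $0<\beta<1$, and potentials $\phi^\zeta$ on $\zeta+(-\ell,\ell)$ with poles $\zeta\in D$, such that $H(\zeta,w)=\phi^\zeta(\zeta+w)$ extends holomorphically to $D\times\cS(\beta,\ell)$ with
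\begin{equation}\label{homog}
\|H(\zeta,w)\|_{X\to Y}\le C/|w|.
\end{equation}
For each test function $\chi$, the Fourier transform of $\chi\phi^\zeta$ is bounded in $\cL(X,Y)$.
\end{prop}

\pf In the preceding proof take $\omega=1$, fix a small $r$, and let $\phi^\zeta=T_0^{-1}(\delta\,\Id)\in V^0$. Its Fourier coefficients are bounded in $\cL(X,Y)$, which gives the last assertion. With $q=e^{i\pi y}-1$ we have
\[
T_0(q\phi^\zeta)=q'\phi^\zeta,\qquad T_0(q^2\phi^\zeta)=2q'q\phi^\zeta.
\]
Hence $q\phi^\zeta\in V^1$ and $q^2\phi^\zeta\in V^2$, holomorphically in $\zeta$. In particular, $H$ is holomorphic in $\zeta$ for real $w\ne0$.

In $\cL(X,Y)$, the coefficients $b_\sigma$ of $q\phi^\zeta$ are $O(|\sigma|^{-1})$ and their differences are $O(\sigma^{-2})$. Their partial sums telescope and so are bounded. Split $\sum b_\sigma e^{i\sigma y}$ at $|\sigma|=1/|y|$. Using $|e^{i\sigma y}-1|\le|\sigma y|$ in the first part and summation by parts in the second, we see that the sum is bounded. This proves \eqref{homog} for real $w$.

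Proposition \ref{P:local}(a), on the segments with center $\zeta+w$ and half-length $|w|/2$, extends $H$ and \eqref{homog} to a double sector. The Taylor coefficients at a real $w$ are uniform limits of difference quotients at real points, so they are holomorphic in $\zeta$. Hence $H$ is jointly holomorphic. \qed

\section{Holomorphic Potentials in Complex Time}\label{S:hol}

In this section and the next, $L$ is elliptic. A \textsl{tube} is a set $N=\{s+it:t\in I,\ |s|<\rho(t)\}$ in the domain of $A$, with $\rho$ positive and continuous. If a potential with pole $i\tau$ continues holomorphically from the two sides of its pole to $N\setminus iI$ for some tube $N$, we call the result a \textsl{holomorphic potential} $\phi_\tau(z)$.

A much weaker requirement is that the potential \textsl{continue nontangentially} at $\tau$. By this we mean that for each $\theta<\pi/2$, the function $H(i\tau,\cdot)$ extends holomorphically to some $\cS(\theta,\rho)$. No bound is required, and $\rho$ may depend on $\theta$ and $\tau$ in any way.

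The next proposition leads from the weak property to the strong one. It uses Hartogs' subharmonicity argument, with the \textsl{pole} as the variable, to show that the opening of the sectors decreases only linearly as the pole leaves the axis. The local Bochner tube theorem plays a similar part in the work of Bony and Schapira \cite{BS73} on analytic hyperbolic equations.

\begin{prop}\label{P:prop}
Suppose the potential continues nontangentially at almost every $\tau\in I$. For each $J$ there are $d,K>0$ with the following property. Let $\tau\in J$, let $a,b\in[-d,d]\setminus\{0\}$, and put
\[
a(t)=a\,e^{K|t-\tau|\sgn a},\qquad b(t)=b\,e^{-K|t-\tau|\sgn b}.
\]
If $a(t)<b(t)$ on $J$, then every holomorphic solution of $Lu=0$ near $i\tau+[a,b]$ continues to a neighborhood of
\begin{equation}\label{region}
\{s+it:\ t\in J,\ a(t)\le s\le b(t)\}.
\end{equation}
\end{prop}

\pf \textsl{Poles off the axis.} Apply Proposition \ref{P:pot} at a point of $iJ$, shrinking $D$ so that its conclusions hold near $\overline D$. For $0<\rho<\ell/5$ expand
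\[
H(\zeta,\rho e^{i\mu})=\sum_{k\ge0}c_k(\zeta)\mu^k,\qquad \|c_k(\zeta)\|_{X\to Y}\le C_\rho\,\beta^{-k}.
\]
Let $R_\rho(\zeta)\ge\beta$ be the radius of convergence, and put
\[
v_\rho(\zeta)=\log^+\frac{\pi}{2R_\rho(\zeta)}
=\limsup_{k\to\infty}\frac1k\log^+\Bigl[(\pi/2)^k\|c_k(\zeta)\|_{X\to Y}\Bigr].
\]
The functions under the upper limit are continuous, subharmonic and bounded uniformly in $k$. By Fatou's lemma, $v_\rho(\zeta)\le\int v_\rho\,dm_\zeta$, where $m_\zeta$ is harmonic measure for the half of $D\setminus i\R$ containing $\zeta$. Moreover $0\le v_\rho\le\log(\pi/2\beta)$, and by hypothesis $v_\rho\to0$ almost everywhere on the vertical diameter as $\rho\to0$.

Let $\zeta$ lie in the concentric disk $D'$ of half the radius. The harmonic measure of the semicircle is at most $C|\re\zeta|$, by reflection. On the diameter, $m_\zeta$ has density at most $1/(\pi|\re\zeta|)$, by comparison with the half-plane. Dominated convergence gives
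\[
v_\rho(\zeta)\le C_1|\re\zeta|+\frac{o(1)}{|\re\zeta|}\qquad(\rho\to0),
\]
uniformly in $\zeta\in D'\setminus i\R$, with $C_1$ independent of $\rho$. So for every $\e>0$ there is $\rho_\e>0$ such that
\[
R_\rho(\zeta)\ge\frac\pi2-\pi C_1|\re\zeta|\qquad\text{if }\rho<\rho_\e,\ |\re\zeta|\ge\e.
\]
In the variable $\log w$, these series converge in disks centered on the real axis, so they fit together. The same argument applies at $w=-\rho$. Cover $iJ$ by finitely many disks $D'$, let $K=4\pi\max C_1$, and take $d$ small. For $\im\zeta\in J$ and $\e\le|\re\zeta|\le d$, we have continued $H(\zeta,\cdot)$ to
\[
\cS(\beta,\ell)\ \cup\ \bigl\{|w|<\rho_\e,\ \ |\re w|>\tfrac12K|\re\zeta|\,|\im w|\bigr\}.
\]
Note that $K$ and $d$ do not depend on $\e$.

\textsl{Continuation of $u$.} Put $\zeta_a=a+i\tau$ and $\zeta_b=b+i\tau$. The distribution
\[
h=\mathbf 1_{[\zeta_a,\zeta_b]}\,u-\phi^{\zeta_a}u(\zeta_a)+\phi^{\zeta_b}u(\zeta_b)
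\]
solves $Lh=0$ on a horizontal segment about $i\tau$ whose length depends only on $J$. By Proposition \ref{P:local}(a) it is holomorphic in $\D(i\tau,2d)$, if $d$ is small. Solving this identity for $u$ continues $u$ to the set
\[
|t-\tau|<\nu,\qquad a+\tfrac12K|a|\,|t-\tau|<s<b-\tfrac12K|b|\,|t-\tau|.
\]
Here we may take $\nu=\min(d,\,\rho_\e\sin\beta,\,1/K)$, where $\e$ is any positive lower bound for $|a|$ and $|b|$. This set contains the part of \eqref{region} with $0<|t-\tau|<\nu$. Start again from the segments at heights $\tau\pm\nu/2$, and proceed upward and downward. Since $|a(t)|$ and $|b(t)|$ are at most $d$ and bounded away from zero on $J$, one value of $\nu$ serves for all steps. Successive continuations agree near the segment where they meet, and finitely many cover \eqref{region}. \qed

Under the same hypothesis, exhausting $I$ by intervals $J$ gives three consequences.
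\begin{itemize}
\item[(C1)] A solution of $Lu=0$ near a point of $iI$ continues to a tube. For this take $a<0<b$.
\item[(C2)] Every potential with pole on $iI$ continues to a holomorphic potential. On the right, fix $b>0$ and let $a\downarrow0$; the left side is similar.
\item[(C3)] If $g$ is holomorphic near $iI'$ for an open interval $I'\subset I$, then a solution of $Lu=g$ near one point of $iI'$ continues along $iI'$. Indeed, cover $iI'$ by a chain of disks carrying particular solutions from Proposition \ref{P:local}(b), and apply (C1) to the differences.
\end{itemize}

\section{Singular Sources and Causality}\label{S:source}

Kaiser regularizes his potential by deleting it inside a thin spheroid around the branch cut. We do the same with the slab $|s|\le\e$. On the horizontal line at height $t$,
\[
L\bigl[\mathbf 1_{\{|s|>\e\}}\phi_\tau\bigr]=\delta(s-\e)\,\phi_\tau(it+\e)-\delta(s+\e)\,\phi_\tau(it-\e).
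\]
The \textsl{regularized source} is the total strength of these two layers,
\begin{equation}\label{regsource}
\td_\e(t,\tau)=\phi_\tau(it+\e)-\phi_\tau(it-\e).
\end{equation}

Its limit always makes sense as a \textsl{hyperfunction} of $t$. Recall that this is the class $[F]$ of a function holomorphic in some $N\setminus iI$, modulo functions that extend across $iI$. It vanishes on an open interval if $F$ extends across that interval, and $P[F]=i[LF]$. We use the following standard facts (see \cite{S59} and \cite[Section 3.1]{H83}), whose proofs are the same for functions with values in a Banach space. Distributions embed in hyperfunctions, compatibly with supports, derivatives and analytic multipliers. On an open interval where a test function $\chi$ equals 1, a distribution $v$ is represented by
\begin{equation}\label{cauchy}
\frac1{2\pi}\int\frac{\chi(t')v(t')}{z-it'}\,dt'.
\end{equation}
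Finally, $[F]$ is a distribution if and only if $F$ has \textsl{moderate growth}, that is, a bound $C|s|^{-M}$ near each point of $iI$.

Define the \textsl{singular source} by $\td(\cdot,\tau)=[\phi_\tau]$. By (C1), when holomorphic potentials exist for all $\tau$, it does not depend on which are chosen. \textsl{Retarded and advanced fundamental solutions} are $\cL(X,Y)$-valued hyperfunctions $E^\pm_\tau$ on $I$ with
\[
PE^\pm_\tau=\delta(t-\tau)\,\Id,\qquad E_\tau^\pm=0\ \text{ for }\pm(t-\tau)<0.
\]

To connect the two notions, we split a potential into two parts. Take $\tau=0$, let $\phi=\phi^0$ be given by Proposition \ref{P:pot}, and choose a cutoff $\chi$ equal to 1 near $s=0$. For nonreal $z$ put
\[
F(z)=\frac1{2\pi i}\int\frac{\chi(s')\phi(s')}{z-s'}\,ds'.
\]
Integration by parts gives
\[
LF=\frac{\Id}{2\pi iz}+\frac1{2\pi i}\int\frac{\chi'(s')+\chi(s')\,(A(z)-A(s'))}{z-s'}\,\phi(s')\,ds'.
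\]
The last term is holomorphic near 0. We remove it by subtracting from $F$ a solution given by Proposition \ref{P:local}(b). Let $F^+$ be the result in a small \textsl{lower} half-disk and $F^-$ the result in the \textsl{upper} one. Since $\phi$ is analytic for $s\ne0$, both continue across the real axis away from 0, and
\begin{equation}\label{split}
LF^\pm=\frac{\Id}{2\pi iz},\qquad \phi=F^+-F^-\quad\text{for real }z\ne0.
\end{equation}
Since $\chi\phi$ has a bounded Fourier transform, in the respective half-disks we have
\begin{equation}\label{Fbound}
\|F^\pm(z)\|_{X\to Y}\le C/|t|.
\end{equation}

\begin{thm}\label{T:causal}
Let $L$ be elliptic. The following are equivalent.
\begin{itemize}
\item[\rm(i)] The potential continues nontangentially at almost every $\tau\in I$.
\item[\rm(ii)] For every $\tau\in I$, every potential with pole $i\tau$ continues to a holomorphic potential $\phi_\tau$.
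\item[\rm(iii)] For every $\tau\in I$, $P$ has retarded and advanced fundamental solutions.
\end{itemize}
In that case $E^\pm_\tau$ are unique and
\begin{equation}\label{jump}
\td(\cdot,\tau)=E^+_\tau-E^-_\tau.
\end{equation}
Both $E^\pm_\tau$ are distributions if and only if $\phi_\tau$ has moderate growth.
\end{thm}

\pf (i) implies (ii) by (C2), and the converse is trivial. In the rest of the proof we translate $\tau$ to 0.

Assume (i) and (ii). By (C3), $F^+$ continues along the part $t<0$ of the axis and $F^-$ along the part $t>0$. For $s\ne0$, set $F^+=F^-+\phi_0$ when $t>0$, and $F^-=F^+-\phi_0$ when $t<0$. By \eqref{split}, $F^\pm$ is now holomorphic in a tube slit along $\{it:\pm t\ge0\}$, and $P[F^\pm]=[\Id/(2\pi z)]=\delta(t)\,\Id$. So $E_0^\pm=[F^\pm]$ satisfy (iii) and \eqref{jump}.

For uniqueness, suppose that $P[G]=0$ and that $[G]$ vanishes on some open interval. Then $LG$ is holomorphic in a tube, and $G$ is holomorphic near a point of the axis. By (C3), $G$ extends across all of $iI$. Thus
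\begin{equation}\label{unique}
Pv=0\ \text{ on }I,\quad v=0\text{ on an open subinterval}\quad\Longrightarrow\quad v=0
\end{equation}
for hyperfunctions $v$ with values in $Y$ or in $\cL(X,Y)$.

Next assume only (iii). Let $G^\pm$ represent $E_0^\pm$ near 0. By Proposition \ref{P:local}(b) we may arrange that $LG^\pm=\Id/(2\pi iz)$. Then $G^+-F^+$ solves the homogeneous equation in a lower half-disk. Apply Proposition \ref{P:local}(a) to the horizontal segment with center $-i\kappa r/2$ and small half-length $r$. It shows that $G^+-F^+$ extends to a full neighborhood of 0. The same is true of $G^--F^-$. By \eqref{split}, $\phi$ differs from $G^+-G^-$ by a function holomorphic near 0, which gives (i).

If $E_0^\pm$ are distributions, then so is $[\phi_0]$ by \eqref{jump}, and $\phi_0$ has moderate growth. Conversely, let $\phi_0$ have moderate growth. By construction $F^\pm$ have moderate growth away from 0. Near 0, \eqref{Fbound} gives $\|F^\pm\|_{X\to Y}\le C|s|^{-M}|t|^{-1}$. The mean of $\log|\im z|$ over any circle of radius $\rho$ is at least $\log(\rho/2)$. Averaging the subharmonic function $\log\|F^\pm\|_{X\to Y}$ over the circle of radius $|s|/2$ about $z$ therefore gives $\|F^\pm(z)\|_{X\to Y}\le C|s|^{-M-1}$. \qed

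\section{Connection to the Spectrum}\label{S:spec}

We call $P$ \textsl{hyperbolic at} $\tau$ if $(i\tau,\omega)$ is an elliptic pair for every $\omega\ne\pm i$. Equivalently, on each nonreal ray the inverse $(\lambda+A(i\tau))^{-1}$ exists and is bounded in $\cL(X,Y)$ for large $|\lambda|$. This condition involves only the frozen operator $A(i\tau)$.

\begin{thm}\label{T:spec}
Let $L$ be elliptic. Then $P$ is hyperbolic at $\tau$ if and only if the potential continues nontangentially at $\tau$ and, for every $\theta<\pi/2$,
\begin{equation}\label{ntbound}
\|H(i\tau,w)\|_{X\to Y}\le C_\theta/|w|\qquad\text{in some }\cS(\theta,\rho).
\end{equation}
In particular, hyperbolicity at almost every $\tau$ implies {\rm(i)--(iii)} of Theorem \ref{T:causal}.
\end{thm}

\pf Take $\tau=0$. If $P$ is hyperbolic at 0, the pairs $(\zeta,e^{i\alpha})$ with $|\alpha|\le\theta$ and $\zeta$ in a small closed disk about 0 form a compact set of elliptic pairs. Suppose $\phi$ has been continued, with a bound $C/|z|$, to short initial pieces of the rays $\arg(\pm z)=\alpha$. Apply Proposition \ref{P:local}(a) to the radial segments with center $z$ and half-length $|z|/2$. This gives the same conclusion for all angles within $\kappa/4$ of $\alpha$. Starting from \eqref{homog}, finitely many steps prove \eqref{ntbound}.

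Conversely, assume \eqref{ntbound}, and let $0<\theta_1<\theta_2<\theta<\pi/2$. By \eqref{split}, $F^+$ continues to $-\pi-\theta<\arg z<\theta$, $0<|z|<\rho$, and still satisfies \eqref{Fbound} there. Near the real axis we average $\log\|F^+\|_{X\to Y}$ over circles as in the last proof. This gives $\|F^+(z)\|_{X\to Y}\le C/|z|$ in the whole sector for $|z|\le\rho/2$.

Let $|\arg\lambda+\pi/2|\le\theta_1$, with $|\lambda|$ large. Take the contour $\Gamma$ that comes in from $|z|=\rho/2$ along $\arg z=-\pi-\theta_2$, turns counterclockwise on $|z|=1/|\lambda|$, and goes out to $|z|=\rho/2$ along $\arg z=\theta_2$. We have $\re(\lambda z)\ge c|\lambda z|$ on both rays, and also on the upper arc that would close $\Gamma$. Hence
\[
R(\lambda)=\int_\Gamma e^{-\lambda z}F^+(z)\,dz
\]
is bounded in $\cL(X,Y)$. Integration by parts and the residue theorem give, in $\cL(X)$,
\[
(\lambda+A(0))R(\lambda)=\int_\Gamma e^{-\lambda z}\Bigl[\frac{\Id}{2\pi iz}+(A(0)-A(z))F^+(z)\Bigr]dz+O(e^{-c'|\lambda|})=\Id+O(|\lambda|^{-1}).
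\]
So $\lambda+A(0)$ has a right inverse $R_1(\lambda)$ that is bounded and continuous in $\lambda$. The projections $\Id-R_1(\lambda)(\lambda+A(0))$ on $Y$ are norm continuous. They vanish for imaginary $\lambda$ by ellipticity, and hence throughout the sector. The upper half-plane is treated with $F^-$. \qed

The bound \eqref{ntbound} is a real restriction. Let $X$ be the Hilbert sum of the spaces $\mathbb C^k$, $k\ge1$, and let $A=\bigoplus2^k(1+\frac12N_k)$, where $N_k$ is the nilpotent Jordan block. The numerical range of $A$ lies in $|\arg\lambda|\le\pi/6$, so $L$ is elliptic. The $k$th block of $e^{-zA}$ has norm at most $e^{-2^ks}(1+2^k|z|)^k$, so the potential $\mathbf 1_{\{s>0\}}e^{-sA}$ continues to all $s\ne0$. But $\|(A-\lambda)^{-1}\|\ge2$ at $\lambda=2^k(1+i/4)$, so $P$ is not hyperbolic.

We also need the following abstract counterpart of the Lax--Mizohata theorem \cite{M61}. Ellipticity is not assumed here.

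\begin{prop}\label{P:LM}
If the Cauchy problem is well posed, then $P$ is hyperbolic at every $\tau\in I$. In particular, $L$ is elliptic.
\end{prop}

\pf Take $\tau=0$ and write $iA(it)=\sum_{j\ge0}B_jt^j$, with $\|B_j\|_{Y\to X}\le C\rho^{-j}$. Fix $c>0$ and let $\re\lambda\ge c|\lambda|$, with $|\lambda|$ large. For $f\in Y$ and small $\e>0$, put $v=U(\cdot,0)f$ and
\[
M_k=\int_0^\e e^{-\lambda t}t^kv(t)\,dt\in Y,\qquad m=\sup_{k\ge1}\,(2\e)^{-k}\|M_k\|_Y<\infty.
\]
The equation $Pv=0$ gives
\begin{equation}\label{moments}
B_0M_k+\sum_{j\ge1}B_jM_{k+j}=-\int_0^\e e^{-\lambda t}t^kv'(t)\,dt.
\end{equation}
Let $k\ge1$. By \eqref{energy} and an integration by parts, both $M_k$ and the right side of \eqref{moments} have $X$-norm at most $Ck\e^{k-1}\|f\|/|\lambda|$. Then \eqref{graph} yields
\[
m\le C_\e\frac{\|f\|}{|\lambda|}+Cm\sum_{j\ge1}(2\e/\rho)^j.
\]
Fix $\e$ so small that the last term is at most $m/2$. Then $m\le C\|f\|/|\lambda|$, and \eqref{moments} with $k=0$ becomes
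\[
(\lambda+B_0)M_0=f+O(\|f\|/|\lambda|).
\]
Since $\|M_0\|\le C\|f\|/|\lambda|$, \eqref{graph} also gives $\|M_0\|_Y\le C\|f\|$. Extending $f\mapsto M_0$ to $X$ by density and summing a Neumann series, we obtain a right inverse of $\lambda+B_0$ that is bounded in $\cL(X,Y)$.

Suppose that $(\lambda+B_0)g=0$. Then $\|g\|_Y\le C|\lambda|\,\|g\|$, so $w=e^{\lambda t}g$ satisfies $\|Pw\|\le C|\lambda t|e^{-c|\lambda t|}\|g\|$ on $[-\e,0]$. Formula \eqref{duhamel} on this interval gives $\|g\|\le C\|g\|/|\lambda|$, so $g=0$. Reversing time handles $\re\lambda\le-c|\lambda|$. Since $B_0=iA(0)$, this is hyperbolicity at 0. \qed

\section{The Source as a Propagator}\label{S:prop}

We can now prove the extension of Kaiser's theorem together with its converse. An \textsl{analytic solution} means a function $v(t)=u(it)$, where $u$ is a holomorphic solution of $Lu=0$ in a tube.

\begin{thm}\label{T:main}
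Under the standing assumption alone, the following are equivalent.
\begin{itemize}
\item[\rm(a)] The Cauchy problem for $P$ is well posed on $I$.
\item[\rm(b)] $L$ is elliptic, holomorphic potentials $\phi_\tau$ exist for all $\tau\in I$, and for every $J$
\[
\sup_{\tau\in J}\ \limsup_{\e\downarrow0}\ \sup_{t\in J}\|\td_\e(t,\tau)\|_{X\to X}<\infty.
\]
\item[\rm(c)] $P$ is hyperbolic at every $\tau\in I$, and \eqref{energy} holds for analytic solutions.
\end{itemize}
In that case, for every choice of potentials and every $f\in X$,
\begin{equation}\label{main}
\lim_{\e\downarrow0}\td_\e(t,\tau)f=U(t,\tau)f,\qquad t,\tau\in I.
\end{equation}
The convergence is locally uniform in $t$, in the norm of $X$, and in the norm of $Y$ if $f\in Y$. If $X$ is a Hilbert space, the two terms $\phi_\tau(it\pm\e)f$ converge separately in $X$, locally uniformly in $t$.
\end{thm}

\pf \textsl{Assume} (a). Proposition \ref{P:LM} gives (c), and by Theorems \ref{T:spec} and \ref{T:causal} the holomorphic potentials exist. Put
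\[
E^\pm(t)=\pm\mathbf 1_{\{\pm(t-\tau)>0\}}\,U(t,\tau).
\]
For $f\in Y$, the function $w=E^\pm f$ satisfies $Pw=\delta(t-\tau)f$. On a given $J$, the inverse $R(t)=(\lambda+iA(it))^{-1}$ exists for some fixed large real $\lambda$ and is analytic with values in $\cL(X,Y)$. From
\[
w=R(t)\bigl(\lambda w-w'+\delta(t-\tau)f\bigr)
\]
and \eqref{energy} we get $\|\int\chi w\,dt\|_Y\le C\|\chi\|_{C^1}\|f\|$ for test functions $\chi$ supported in $J$. By density, $E^\pm$ are $\cL(X,Y)$-valued distributions and are the retarded and advanced fundamental solutions. Thus \eqref{jump} says that $\td(\cdot,\tau)=U(\cdot,\tau)$.

Choose a test function $0\le\chi\le1$ on $I$ equal to 1 near $J$. By \eqref{cauchy},
\begin{equation}\label{rep}
\phi_\tau(z)f=\frac1{2\pi}\int\frac{\chi(t')U(t',\tau)f}{z-it'}\,dt'+h(z)f,
\end{equation}
where $h$ is holomorphic in a full neighborhood of $iJ$, with values in $\cL(X,Y)$. Hence
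\[
\td_\e(t,\tau)f=\frac1\pi\int\frac{\e\,\chi(t')U(t',\tau)f}{\e^2+(t-t')^2}\,dt'+O(\e\|f\|),\qquad t\in J,
\]
with the error measured in $Y$. The Poisson kernel is a positive approximate identity, so (b) and both forms of \eqref{main} follow.

Now let $X$ be a Hilbert space, and put $v_\e(t)=\phi_\tau(it+\e)f$. At $z=it+\e$, the integral in \eqref{rep} is obtained from $\chi Uf$ by a Fourier multiplier equal to $e^{-\e|\xi|}$ on one half-line and to 0 on the other. By Plancherel's theorem, $v_\e$ converges and $\e v_\e'\to0$ in $L^2(J;X)$. Since $L\phi_\tau=0$ off the axis, \eqref{graph} gives
\[
\|Pv_\e\|=\|(A(it)-A(it+\e))v_\e\|\le C\e(\|v_\e\|+\|v_\e'\|),
\]
so $Pv_\e\to0$ in $L^2(J;X)$. Averaging \eqref{duhamel} over the initial time gives $\sup_J\|w\|\le C(\|w\|_{L^2}+\|Pw\|_{L^2})$. Applied to $w=v_\e-v_{\e'}$, this proves uniform convergence. The left side is the same.

\smallskip
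\textsl{Assume} (b) \textsl{or} (c). In either case the conditions of Theorem \ref{T:causal} hold. Let $v(t)=u(it)$ be an analytic solution. By \eqref{unique}, $E^\pm_\tau v(\tau)=\pm\mathbf 1_{\{\pm(t-\tau)>0\}}v$, so $\td(\cdot,\tau)v(\tau)=v$. This means that $\phi_\tau v(\tau)-\mathbf 1_{\{s>0\}}u$ extends across the axis, and therefore $\td_\e(t,\tau)v(\tau)\to v(t)$ for each $t$. So \eqref{energy} holds for analytic solutions in case (b) as well.

We next show that there are enough analytic solutions. Given $f,f_1\in Y$ and small $r$, Proposition \ref{P:local}(b) provides a solution of $Lu=0$ in $\D(i\tau,\kappa r)$ of the form
\begin{equation}\label{approx}
\begin{gathered}
u(z)=f-(z-i\tau)f_1+y(z),\\
\|y\|+r\|y\|_Y\le Cr\bigl(\|A(i\tau)f-f_1\|+r\|f\|_Y+r\|f_1\|_Y\bigr).
\end{gathered}
\end{equation}
By (C1), $u$ continues along all of $iI$, \textsl{however small $r$ is}. Choose $f_1$ close to $A(i\tau)f$ in $X$, and then choose $r$ small. We find that the values $v(\tau)$ of analytic solutions are dense in $Y$, and hence in $X$. By \eqref{energy}, the maps $v(\tau)\mapsto v(t)$ extend to a locally bounded family $U(t,\tau)\in\cL(X)$ with $U(t,t')U(t',\tau)=U(t,\tau)$.

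Now use \eqref{approx} with $f_1=0$ and $r=2|t-\tau|/\kappa$. Since $U(t,\tau)(f+y(i\tau))=f+y(it)$, we obtain
\[
\|U(t,\tau)f-f\|\le C|t-\tau|\,\|f\|_Y
\]
for $t$ near $\tau$. The quotients $(U(t,\tau)f-f)/(t-\tau)$ tend to $-iA(i\tau)f$ when $f$ is the value of an analytic solution. By this bound and density, they do so for every $f\in Y$. This, local boundedness and the composition law are all that was used to derive \eqref{duhamel}, so that formula holds.

Apply it to $w=v'$, where $v$ is an analytic solution. We have $\|Pv'\|\le C\|v\|_Y$, and $\|v\|_Y$ is comparable to $\|v\|+\|v'\|$ by \eqref{graph}. Gronwall's inequality gives
\[
\|v(t)\|_Y\le C_J\|v(\tau)\|_Y,\qquad t,\tau\in J.
\]
Approximating any $f\in Y$ by values of analytic solutions now produces a solution in $C(I;Y)\cap C^1(I;X)$ with $v(\tau)=f$. By \eqref{duhamel}, every such solution equals $U(\cdot,\tau)f$. This proves (a). \qed

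We add three comments.
\begin{itemize}
\item If $f(z)$ is holomorphic in a tube with values in $Y$, then \eqref{duhamel} reads
\[
f(it)=\td(t,\tau)f(i\tau)+i\int_\tau^t\td(t,r)\,(Lf)(ir)\,dr.
\]
So propagation by the source agrees with analytic continuation exactly when $Lf=0$. The last assertion of \cite[Theorem 5]{K00}, that the extension $\tilde f$ is the analytic continuation of $f$ whenever one exists, accordingly needs $f$ to be harmonic. For $f=s^2$ one finds $\tilde f=s^2+2ist$.

\item Suppose a bounded operator $B$ on $X$, such as restriction to a region of space, annihilates $U(t,\tau)f$ during an open time interval. By \eqref{rep}, $B\phi_\tau f$ is holomorphic across that interval. The branch cut is thus confined to the region reached by the wave, which takes the place of the disk or sphere in \cite{K00}.

\item Closedness cannot be dropped from the standing assumption. Let $X=L^2(\R)$, $Y=H^1(\R)$ and $A(z)=-i(1+z^2)\pl_x$, so that closedness fails only at $t=\pm1$. The Cauchy problem is well posed on $\R$. For $s>0$, a potential with pole 0 has the symbol $\mathbf 1_{\{\xi>0\}}e^{-(z+z^3/3)\xi}$, which grows exponentially in $\xi$ when $t>1$ and $s$ is small.
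\end{itemize}

\section{Application to Differential Equations}\label{S:pde}

We begin with $N\times N$ systems of any order on $\R^n$,
\begin{equation}\label{system}
\pl_z^m+\sum_{j<m,\ |\alpha|+j\le m}a_{\alpha j}(z,x)\,(-i\pl_x)^\alpha\pl_z^j.
\end{equation}
The coefficients are holomorphic near $iI$ with values in $L^\infty(\R^n)$, and those with $|\alpha|+j=m$ are uniformly continuous in $x$. Let
\[
p(t,x;\xi,\lambda)=\det\Bigl(\lambda^m+\sum_{j<m,\ |\alpha|+j=m}a_{\alpha j}(it,x)\,\xi^\alpha\lambda^j\Bigr).
\]
Passing to the vector $(u,\pl_zu,\dots,\pl_z^{m-1}u)$ turns \eqref{system} into an operator $L$, with
\[
X=H^{m-1}\times\dots\times L^2,\qquad Y=H^m\times\dots\times H^1.
\]

\begin{thm}\label{T:roots}
Suppose that \eqref{system} is uniformly elliptic at each time, that is, $|p(t,x;\xi,i\sigma)|\ge c_t>0$ for all $x$ and all real $\xi,\sigma$ with $|\xi|^2+\sigma^2=1$. Then $L$ is elliptic. Holomorphic potentials satisfying \eqref{ntbound} exist for all $\tau\in I$ if and only if all roots $\lambda$ of $p(t,x;\xi,\lambda)$ are real for $t\in I$ and $x,\xi\in\R^n$. In that case the retarded and advanced fundamental solutions exist, are unique, and satisfy \eqref{jump}.
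\end{thm}

\pf Fix $t$. We recall the standard argument \cite{AV64} that $(\lambda+A(it))^{-1}$ exists and is bounded in $\cL(X,Y)$ for large $\lambda$ on any ray where
\begin{equation}\label{param}
|p(t,x;\xi,\lambda)|\ge c\,(|\xi|+|\lambda|)^{mN}.
\end{equation}
For the principal part frozen at a point $x_\nu$, the Fourier transform gives an inverse $R_\nu$ with uniform bounds as in \eqref{ell}. After a dilation, which replaces the norms by equivalent ones, the principal coefficients vary as little as we please on unit cubes. Take a partition $\sum\chi_\nu^2=1$ by lattice translates of one test function, with $x_\nu$ in the support of $\chi_\nu$. The lower order terms and the commutators with $\chi_\nu$ are bounded on $X$. So for large $|\lambda|$, the operator $\sum\chi_\nu R_\nu\chi_\nu$ is both a left and a right inverse up to small errors, where $Y$ is normed by $\|f\|_Y+|\lambda|\,\|f\|$. A Neumann series proves the claim.

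On the imaginary rays, this shows that $L$ is elliptic and that $A(it)$ is closed. The roots of $p$ are $O(|\xi|)$ and their product has modulus at least $c_t|\xi|^{mN}$, so each has modulus at least $c|\xi|$. If they are real, \eqref{param} follows on every nonreal ray, and $P$ is hyperbolic at $t$.

Suppose instead that $\lambda_0$ is a nonreal root at $(x_0,\xi)$, and let $e_0$ be a null vector of the principal symbol. For a nonzero test function $\chi$, put
\[
\lambda=k\lambda_0,\qquad u=\chi(\sqrt k\,(x-x_0))\,e^{ik\xi\cdot x}e_0,\qquad f_k=(u,\lambda u,\dots,\lambda^{m-1}u).
\]
Then $\|(\lambda+A(it))f_k\|=o(\|f_k\|_Y)$ as $k\to\infty$, so $P$ is not hyperbolic at $t$. The assertions now follow from Theorems \ref{T:spec} and \ref{T:causal}. \qed

Theorem \ref{T:roots} places no condition on multiple roots or lower order terms. These affect only the growth of the potential at the axis, as described by Theorems \ref{T:causal} and \ref{T:main}.

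When there is an energy, even continuity in space is unnecessary. Let $X$ be a Hilbert space with a $C^1$ family of equivalent inner products. Suppose that $A(it)$ is self-adjoint for the inner product at time $t$, up to a locally bounded family in $\cL(X)$. The spectral theorem gives hyperbolicity, and differentiating the squared norm of an analytic solution gives \eqref{energy}. So Theorem \ref{T:main}(c) holds, and the propagator is given by \eqref{main}. In the following examples $\Omega\subset\R^n$ is any open set.

\begin{itemize}
\item \textsl{Dirac and Maxwell equations.} Consider $\pl_z(M(z)u)+\mathcal Du=0$, where $\mathcal D$ is self-adjoint with domain $Y$, $M(z)\in\cL(X)$ is holomorphic, and $M(it)$ is positive and invertible. Take $A=M^{-1}(\mathcal D+\pl_zM)$ and the inner product $(M(it)\,\cdot,\cdot)$. This covers Dirac operators with self-adjoint boundary conditions. For $n=3$ it covers Maxwell's equations in a perfectly conducting cavity, with
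\[
\mathcal D(E,H)=i(\operatorname{curl}H,-\operatorname{curl}E),\qquad Y=H_0(\operatorname{curl})\times H(\operatorname{curl}).
\]
Here $M$ consists of the permittivity and permeability, which need only be bounded, measurable and uniformly positive in $x$. Formula \eqref{main} holds on all of $I$, and so accounts for all reflections.

\item \textsl{Wave equations.} Consider $\pl_z(\mu\,\pl_zu)+\operatorname{div}(a\nabla u)=0$, where $\mu$ and $a$ are holomorphic with values in $L^\infty(\Omega)$, and are Hermitian and uniformly positive at each $z=it$. Impose boundary conditions through a closed space $V$ with $H^1_0\subset V\subset H^1$, and let $Q(z):V\to V^*$ be the weak form of $-\operatorname{div}a\nabla$. Take
\[
Y=V\times L^2,\qquad X=L^2\times V^*,\qquad A(u,q)=-(\mu^{-1}q,\,Qu).
\]
Replacing $Q$ by $Q+1$ is a bounded perturbation. It makes $A(it)$ bijective and symmetric, hence self-adjoint, for the squared norm $(\mu u,u)+\langle q,(Q+1)^{-1}q\rangle$. For data of finite energy, \eqref{main} therefore converges in the energy norm.
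\end{itemize}

Finally, take $\Omega=\R^n$ and $\mu=a=1$ in the last example. For $\pm s>0$, the spatial Fourier transform of the continued Newtonian potential is $\hat g=-e^{\mp z|\xi|}/(2|\xi|)$. Adding the entire solution $\mathbf 1_{\{|\xi|\le1\}}\cosh(z|\xi|)/(2|\xi|)$ makes it bounded near $\xi=0$ without changing its source. The matrix with rows $(\pl_sg,\ g)$ and $(-\Delta g,\ \pl_sg)$ is then a potential in our sense. Applied to the data $(f,f_s)$, the first row of \eqref{main} is
\[
\cos(t\sqrt{-\Delta})\,f+i\,\frac{\sin(t\sqrt{-\Delta})}{\sqrt{-\Delta}}\,f_s ,
\]
which is the wave $\tilde f$ of \cite[Theorem 5]{K00}.

\begin{thebibliography}{AEH97}

\bibitem[A90]{A90} S.~Angenent, Nonlinear analytic semiflows, \textsl{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{115} (1990), 91--107.

\bibitem[AEH97]{AEH97} W.~Arendt, O.~El Mennaoui and M.~Hieber, Boundary values of holomorphic semigroups, \textsl{Proc. Amer. Math. Soc.} \textbf{125} (1997), 635--647.

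\bibitem[AN63]{AN63} S.~Agmon and L.~Nirenberg, Properties of solutions of ordinary differential equations in Banach space, \textsl{Comm. Pure Appl. Math.} \textbf{16} (1963), 121--239.

\bibitem[AV64]{AV64} M.~S.~Agranovich and M.~I.~Vishik, Elliptic problems with a parameter and parabolic problems of general type, \textsl{Russian Math. Surveys} \textbf{19} (1964), no.~3, 53--157.

\bibitem[BL93]{BL93} K.~Boyadzhiev and R.~deLaubenfels, Boundary values of holomorphic semigroups, \textsl{Proc. Amer. Math. Soc.} \textbf{118} (1993), 113--118.

\bibitem[BS73]{BS73} J.-M.~Bony and P.~Schapira, Solutions hyperfonctions du probl\`eme de Cauchy, in \textsl{Hyperfunctions and Pseudo-Differential Equations}, Lecture Notes in Math. 287, Springer, 1973, 82--98.

\bibitem[EK96]{EK96} O.~El-Mennaoui and V.~Keyantuo, Trace theorems for holomorphic semigroups and the second order Cauchy problem, \textsl{Proc. Amer. Math. Soc.} \textbf{124} (1996), 1445--1458.

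\bibitem[GMW]{GMW} C.~G\'erard, S.~Murro and M.~Wrochna, Wick rotation of linearized gravity in Gaussian time and Calder\'on projectors, arXiv:2204.01094.

\bibitem[GW19]{GW19} C.~G\'erard and M.~Wrochna, Analytic Hadamard states, Calder\'on projectors and Wick rotation near analytic Cauchy surfaces, \textsl{Comm. Math. Phys.} \textbf{366} (2019); arXiv:1706.08942.

\bibitem[H83]{H83} L.~H\"ormander, \textsl{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem[K00]{K00} G.~Kaiser, Complex-distance potential theory and hyperbolic equations, arXiv:math-ph/9908031.

\bibitem[M61]{M61} S.~Mizohata, Some remarks on the Cauchy problem, \textsl{J. Math. Kyoto Univ.} \textbf{1} (1961), 109--127.

\bibitem[O71]{O71} S.~\=Ouchi, Hyperfunction solutions of the abstract Cauchy problem, \textsl{Proc. Japan Acad.} \textbf{47} (1971), 541--544.

\bibitem[S59]{S59} M.~Sato, Theory of hyperfunctions I, \textsl{J. Fac. Sci. Univ. Tokyo Sect. I} \textbf{8} (1959), 139--193.

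\bibitem[S17]{S17} P.~Schapira, Wick rotation for D-modules, \textsl{Math. Phys. Anal. Geom.} \textbf{20} (2017); arXiv:1702.00003.

\bibitem[T65]{T65} H.~Tanabe, On differentiability and analyticity of solutions of weighted elliptic boundary value problems, \textsl{Osaka J. Math.} \textbf{2} (1965), 163--190.

\bibitem[W20]{W20} M.~Wrochna, Wick rotation of the time variables for two-point functions on analytic backgrounds, \textsl{Lett. Math. Phys.} \textbf{110} (2020); arXiv:1808.03859.

\end{thebibliography}

\end{document}
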